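\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Approximation of convex hypersurfaces to all orders]{Inner and outer approximation of convex hypersurfaces to all orders, and the points of forced contact}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a convex hypersurface of class $C^k$ in $\R^n$, where $0\le k\le\infty$. We show that real-analytic strongly convex hypersurfaces approximate $S$ in the $C^k$-fine topology from the inside exactly when $S$ has no lines, and from the outside exactly when $S$ has no rays. The same criteria hold for locally convex functions on arbitrary open sets, convex or not. This answers a question of Azagra and Stolyarov. When lines or rays are present, we determine the exact set at which inner or outer approximants are forced to touch $S$. The criteria remain valid in hyperbolic space, but both fail for some metrics with curvature arbitrarily close to $-1$.
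\end{abstract}

\maketitle

\section{Main results}

Throughout the paper $k\in\{0,1,2,\dots,\infty\}$, the set $V\neq\R^n$ is closed and convex with $0\in\inter V$, and a \emph{tolerance} is a strictly positive continuous function. Our first two theorems tell when $\partial V$ can be moved off itself by a perturbation that is small together with $k$ derivatives. The term \emph{$(k,\eps)$-close}, which refers to the $C^k$-fine topology, is defined after Corollary~\ref{cor:functions}.

\begin{thm}\label{thm:outer}
If $S=\partial V$ is of class $C^k$, then these three conditions are equivalent.
\begin{enumerate}
\item There are no rays in $S$.
\item For every tolerance $\eps$ on $S$, some closed convex set $W$ with $V\subset\inter W$ is $(k,\eps)$-close to $V$ along $S$.
\item Condition $(2)$ holds with $\partial W$ real-analytic and strongly convex.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:inner}
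If $S=\partial V$ is of class $C^k$, then these three conditions are equivalent.
\begin{enumerate}
\item There are no lines in $S$.
\item For every tolerance $\eps$ on $S$, some closed convex set $W\subset\inter V$ is $(k,\eps)$-close to $V$ along $S$.
\item Condition $(2)$ holds with $\partial W$ real-analytic and strongly convex.
\end{enumerate}
\end{thm}

The case $k=0$ is due to Azagra and Stolyarov \cite[Theorems 1 and 2]{AS}. One can also say exactly what happens for an arbitrary convex hypersurface, or an arbitrary open piece of one. By a \emph{ray} of a set $X$ we mean a subset $\{x+tv\colon 0\le t<T\}$ of $X$, where $v\ne0$, $T>0$, and either $T=\infty$ or $x+Tv\notin X$. We call $x$ its origin and $v$ its direction; directions are not normalized. A \emph{line} of $X$ is the union of two rays with a common origin and opposite directions. For closed $X$ these are ordinary half-lines and straight lines. Put
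\begin{align*}
R(X)&=\{x\colon x\text{ is the origin of a ray of }X\},\\
E(X)&=\{x\colon x\text{ is the origin of rays of $X$ with directions }v_1,\dots,v_m\\
&\hspace{4.5em}\text{such that }v_1+\dots+v_m=0,\text{ for some }m\ge2\}.
\end{align*}

\begin{thm}\label{thm:contact}
Let $S$ be a relatively open subset of $\partial V$, of class $C^k$.
\begin{enumerate}[(a)]
\item For every tolerance $\eps$ on $S$ there are closed convex sets $W_I\subset V\subset W_O$, both $(k,\eps)$-close to $V$ along $S$, such that
$$
\partial W_I\cap\partial V=(\partial V\setminus S)\cup E(S),\qquad
\partial W_O\cap\partial V=(\partial V\setminus S)\cup R(S).
$$
The hypersurfaces $\partial W_I\setminus\partial V$ and $\partial W_O\setminus\partial V$ are real-analytic and have positive definite second fundamental form.
\item There is a tolerance $\eps_0$ on $S$ such that every $W$ which is $(0,\eps_0)$-close to $V$ along $S$ satisfies $E(S)\subset\partial W$ and $R(S)\cap\inter W=\varnothing$.
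\item $E(S)$ is empty if and only if $S$ has no lines.
\end{enumerate}
\end{thm}

All three theorems come from a result about functions. For $f\colon U\to\R$, let $R(f)$ and $E(f)$ be the projections to $U$ of $R(X)$ and $E(X)$, where $X$ is the graph of $f$. We also set
$$
\omega_U(x)=\min\big\{\dist(x,\R^n\setminus U)^2,\ (1+|x|)^{-1}\big\},
$$
with the convention that the distance to the empty set is infinite.

\begin{thm}\label{thm:functions}
Let $U\subseteq\R^n$ be any open set, let $f\in C^k(U)$ be locally convex, and let $\eps$ be a tolerance on $U$. Then $E(f)$ and $R(f)$ are closed in $U$, and the following hold.
\begin{enumerate}[(a)]
\item There is a locally convex $g\ge f$, $(k,\eps)$-close to $f$, such that $\{g=f\}=E(f)$ and $g$ is real-analytic and strongly convex on $U\setminus E(f)$.
\item There is a locally convex $g\le f$, $(k,\eps)$-close to $f$, such that $\{g=f\}=R(f)$ and $g$ is real-analytic and strongly convex on $U\setminus R(f)$.
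\item Every locally convex $g$ with $|g-f|\le\omega_U$ satisfies $g=f$ on $E(f)$ and $g\ge f$ on $R(f)$.
\item $E(f)$ is empty if and only if the graph of $f$ has no lines.
\end{enumerate}
\end{thm}

In general $E(f)$ is larger than the union of the lines. For instance, let $U$ be a disc, and let $f\ge0$ be a convex function vanishing exactly on an inscribed equilateral triangle. The centre belongs to $E(f)$, but no line of the graph passes over it.

\begin{cor}\label{cor:functions}
For $U$ and $f$ as in Theorem~\ref{thm:functions}, these three conditions are equivalent.
\begin{enumerate}
\item The graph of $f$ has no lines.
\item For every tolerance $\eps$, some real-analytic strongly convex function $g$ is $(k,\eps)$-close to $f$.
\item Condition $(2)$ holds with $g>f$.
\end{enumerate}
Moreover, $(2)$ holds with $g<f$ if and only if the graph of $f$ has no rays.
\end{cor}

Here are the remaining definitions. A function is \emph{locally convex} if it is convex on each convex subset of its domain. It is \emph{strongly convex} if every point has a neighborhood on which $f-c|\cdot|^2$ is convex for some $c>0$. Two functions $f,g$ are \emph{$(k,\eps)$-close} on a set $X$ (by default, their domain) if they are $C^k$ near $X$ and
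$$
\|D^jg(x)-D^jf(x)\|<\eps(x)\quad\text{whenever }x\in X\text{ and }0\le j\le\min\{k,1/\eps(x)\}.
$$
For finite $k$ this describes the usual $C^k$-fine topology. For $k=\infty$ it also lets the number of controlled derivatives grow arbitrarily fast. Two successive $(k,\eps/2)$-close approximations give a $(k,\eps)$-close one.

We write $\mu_W$ for the Minkowski functional of $W$, and $\mu=\mu_V$. A relatively open set $S\subset\partial V$ is \emph{of class $C^k$} if $\mu$ is $C^k$ near $S$. For $k\geq1$ this says that $S$ is a $C^k$ submanifold, and for $k=0$ it is no restriction. A closed convex set $W$ is \emph{$(k,\eps)$-close to $V$ along $S$} if $\frac12V\subset W\subset2V$ and $\mu_W,\mu$ are $(k,\eps)$-close on $S$. In particular, for $S=\partial V$, a small enough tolerance forces $\partial W$ into any given neighborhood of $S$. As in \cite{AS}, we call $\partial W$ \emph{real-analytic and strongly convex} if $W=\{G\le1\}$ for a real-analytic strongly convex $G\colon\R^n\to\R$ with $\inf G<1$.

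Fine approximation of strongly convex functions by smooth ones goes back to Greene and Wu \cite{GW}. Azagra \cite{Azagra} obtained $C^0$- and $C^1$-fine results for convex functions that are proper up to a linear term. He applied them to the surgery of convex bodies, a subject also studied by Ghomi \cite{GhomiPolytopes}; Theorem~\ref{thm:contact} is a statement of this kind for an arbitrary piece of the boundary. The role of lines and rays was discovered by Azagra and Stolyarov. For convex $U$ and $k=0$, Corollary~\ref{cor:functions} is contained in \cite[Theorems 4 and 5, Corollary 6]{AS}, and for convex $U$ and $k=1$ the equivalence of (1) and (2) is \cite[Theorem 7]{AS}. Their paper ends by asking about $k\ge2$, and Corollary~\ref{cor:functions} gives the answer. Non-convex domains are natural in the Bellman function problems that motivated them; see \cite{SZ}.

The difficulty pointed out in \cite{AS} is that second derivatives of smooth maxima blow up as the smoothing parameter tends to zero. We never let it tend to zero. For each point we construct one compactly supported perturbation that preserves convexity, and then we add up small multiples of these perturbations. Such sums already appear, for $k=1$, in \cite[Section 5]{AS}. The main new ingredients are the set $E(f)$ and a perturbation that lowers $f$ without losing a derivative.

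Two further consequences assume nothing about lines. The first settles, for $C^1$ approximants, a characterization problem left aside in the introduction of \cite{Azagra}. The second adds derivatives to the uniform approximation theorem of that paper.

\begin{cor}\label{cor:C1}
A convex function $f$ on an open convex set $U$ is a $C^0$-fine limit of $C^1$ convex functions if and only if it is differentiable at every point of $E(f)$.
\end{cor}

\begin{cor}\label{cor:uniform}
Let $U$ be open and convex, let $k<\infty$, and let $f\in C^k(U)$ be convex. For every constant $\eps>0$ there is a real-analytic convex $g$ with $\|D^jg-D^jf\|<\eps$ on $U$ for all $j\le k$.
\end{cor}

In the Klein model of hyperbolic space, geodesics are the chords of the unit ball $B$, and the hyperbolic and Euclidean second fundamental forms of a hypersurface are positive definite at the same points. So Theorem~\ref{thm:contact}, applied to $S=B\cap\partial V$, shows that Theorems~\ref{thm:outer} and~\ref{thm:inner} hold in hyperbolic space, with strong convexity understood as positivity of the second fundamental form. It is natural to expect the same in all Cartan--Hadamard manifolds. This is false, even for $k=0$.

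\begin{thm}\label{thm:hadamard}
Let $n\ge3$ and $0<\delta<1$. There exist a complete simply connected Riemannian $n$-manifold with sectional curvatures in $[-1-\delta,-1+\delta]$, a closed convex subset $V$ bounded by a smooth hypersurface $S$, and an open set $O\supset S$, such that:
\begin{enumerate}[(a)]
\item $S$ contains no geodesic ray;
\item no closed convex set $W$ satisfies $V\setminus O\subset W\subset\inter V$;
\item no closed convex set $W\subset V\cup O$ satisfies $V\subset\inter W$.
\end{enumerate}
\end{thm}

The compactly supported perturbations are built in Section~\ref{S2}. They are put together in Section~\ref{S3}, where Theorem~\ref{thm:functions} and the corollaries are proved. In Section~\ref{S4} we pass from functions to hypersurfaces, and in Section~\ref{S5} we prove Theorem~\ref{thm:hadamard}.

\section{Perturbations with compact support}\label{S2}

In this section $U$ is open and $f\colon U\to\R$ is locally convex. A \emph{ray} (or \emph{line}) \emph{of $f$} is a ray (or line) of $U$ on which $f$ is affine. These are the projections of the rays and lines of the graph. Denote by $f'(x;v)$ the one-sided directional derivative. Then $x\in E(f)$ if and only if $x$ is the origin of rays of $f$ whose directions satisfy
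\begin{equation}\label{balance}
\sum_{i=1}^m v_i=0,\qquad \sum_{i=1}^m f'(x;v_i)=0.
\end{equation}

If $0\in U$, the set $U_0=\{y\colon[0,y]\subset U\}$ is open. We say that $f$ is \emph{normalized at $x$} if $x=0$, $f(0)=0$, and $f\ge0$ on $U_0$. This can always be arranged by a translation and the subtraction of a locally supporting affine function, and these operations do not affect rays or \eqref{balance}. A normalized function vanishes on any rays of $f$ from $0$ that satisfy \eqref{balance}, since their slopes are nonnegative and add up to zero.

We begin with the obstructions. The first part of the next lemma is essentially \cite[Lemmas 18 and 19]{AS}.

\begin{lem}\label{lem:rigid}
Let $g\colon U\to\R$ be locally convex.
\begin{enumerate}
\item If $|g-f|\le\omega_U$ on a ray of $f$, then $g\ge f$ on that ray.
\item If $|g-f|\le\omega_U$ on rays of $f$ with origin $x$ that satisfy \eqref{balance}, then $g(x)=f(x)$, and $g=f$ on these rays.
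\end{enumerate}
\end{lem}

\begin{proof}
The function $u(t)=(g-f)(x+tv)$ is convex on $[0,T)$. If $T=\infty$, it tends to $0$ at infinity. If $T<\infty$, then $|u(t)|\le|v|^2(T-t)^2$, so $u$ extends to $[0,T]$ with $u(T)=u'(T)=0$. In either case $u$ is nonincreasing and tends to $0$, which gives (1). Moreover, if $u(0)>0$, then $u'(0)<0$.

Hence, in (2), the inequality $g(x)>f(x)$ would imply
$$
\sum_i g'(x;v_i)<\sum_i f'(x;v_i)=0.
$$
But $g'(x;\cdot)$ is sublinear, so the left-hand side is at least $g'(x;0)=0$. Thus $u(0)=0$, and $u$ vanishes identically, on each of the rays.
\end{proof}

For convex $U$ the next lemma follows from \cite[Lemma 11]{AS}. A structure theory of relatively convex subsets of general open sets is developed in \cite[Section 15]{Dobronravov}; here a direct argument suffices.

\begin{lem}\label{lem:lines}
The set $E(f)$ is empty if and only if $f$ has no lines.
\end{lem}

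\begin{proof}
Every line of $f$ is contained in $E(f)$. For the converse, suppose that $f$ has no lines and is normalized at a point of $E(f)$. Choose rays satisfying \eqref{balance} with $m$ minimal. The vectors $v_1,v_2$ cannot point in opposite directions, since there are no lines, nor in the same direction, by minimality. So they are linearly independent. By minimality again, $f$ does not vanish identically on the ray of $U$ with direction $v_1+v_2$. Thus $f(w)>0$ for some $w=c(v_1+v_2)\in U_0$ with $c>0$.

We work in the plane with basis $cv_1,cv_2$, so that $w=(1,1)$. Let $Q$ be the closed first quadrant, and for $\alpha,\beta\ge0$ put
$$
\Delta(\alpha,\beta)=\{y\in Q\colon \alpha y_1+\beta y_2<1\}.
$$
The pairs $(\alpha,\beta)$ with $\Delta(\alpha,\beta)\subset U$ form a nonempty closed set. Choose one that minimizes $\alpha+\beta$, and call the corresponding set $\Delta$. It lies in $U_0$, and it is the convex hull of its intersection with the two axes, where $f=0$. Therefore $f=0$ on $\overline\Delta\cap U$. In particular $w\notin\overline\Delta$, that is, $\alpha+\beta>1$. So $p=w/(\alpha+\beta)$ belongs to $U$ and to the straight line $L=\{\alpha y_1+\beta y_2=1\}$.

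Let $J$ be the component of $L\cap U$ containing $p$. If $J\subset Q$, then $f=0$ on $J$, and $J$ is a line of $f$. Hence $J$ meets one of the axes, say at $q=(1/\alpha,0)$. Pick $z\in J\cap\inter Q$ with $p\in(z,q)$, and note that $z_2>z_1$. We rotate $L$ about $z$ by setting
$$
\alpha'=\alpha-\tau z_2,\qquad\beta'=\beta+\tau z_1
$$
for a small $\tau>0$. The set $\Delta(\alpha',\beta')\setminus\Delta$ is contained in the triangle with vertices $z$, $q$, $(1/\alpha',0)$. Since $[z,q]\subset U$, this triangle lies in $U$ when $\tau$ is small. But $\alpha'+\beta'<\alpha+\beta$, which contradicts our choice.
\end{proof}

Both perturbations rely on the following remark.

\begin{lem}\label{lem:star}
Let $0\in U$, and let $A\subset U_0\setminus\{0\}$ be an open set that meets every half-line from $0$. Then some compact set $C\subset A$ meets every such half-line. The set $\widehat C=\bigcup_{y\in C}[0,y]$ is a compact subset of $U_0$, and every point outside $\widehat C$ has the form $ty$ with $y\in C$ and $t>1$.
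\end{lem}

\begin{proof}
The radial projections of the open balls whose closures lie in $A$ form an open cover of the unit sphere. Take a finite subcover, and let $C$ be the union of the corresponding closed balls.
\end{proof}

To raise $f$, we cut off a compact cap, as in \cite[Theorem 10]{AS}, and take a smooth maximum, as in \cite{Azagra}.

\begin{prop}\label{prop:up}
Let $f\in C^k(U)$ and $x\in U\setminus E(f)$. There is a locally convex $h\in C^k(U)$ such that $h\ge f$, the difference $h-f$ has compact support in $U$, and near $x$ the function $h$ is strongly convex and greater than $f$.
\end{prop}

\begin{proof}
Normalize $f$ at $x$. Let $\Lambda$ be the set of unit vectors $v$ such that $f$ vanishes on the ray of $U$ with origin $0$ and direction $v$. Its complement in the sphere is the radial projection of the open set $\{y\in U_0\colon f(y)>0\}$, so $\Lambda$ is compact. Since $0\notin E(f)$, we have $0\notin\conv\Lambda$. Hence some linear function $\lambda$ is positive on $\Lambda$.

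Apply Lemma~\ref{lem:star} to $A=\{y\in U_0\colon f(y)>0\text{ or }\lambda(y)>0\}$. On the compact set $C\cap\{\lambda\le0\}$ the function $f$ is bounded away from zero. So, for a small $\tau>0$, the minimum $2a$ of $f+\tau\lambda$ on $C$ is positive. As $f+\tau\lambda$ vanishes at $0$ and is convex along half-lines, we get $f+\tau\lambda\ge2a$ on $U_0\setminus\widehat C$. Take a bounded open set $N$ with $\widehat C\subset N\subset U_0$, choose $\tau'>0$ with $\tau'|y|^2<a$ on $N$, and put
$$
q(y)=a-\tau\lambda(y)+\tau'|y|^2 .
$$
Then $q<f$ on $N\setminus\widehat C$, and $q(0)-f(0)=a$.

Let $\theta\in C^\infty(\R)$ be convex, with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[a/2,\infty)$. Define $h=f+\theta(q-f)$ on $N$, and $h=f$ on $U\setminus\widehat C$. The two formulas agree on the overlap. The function $(s,t)\mapsto s+\theta(t-s)$ is convex and nondecreasing in each variable, so $h$ is locally convex. Finally, $h(0)=\theta(a)>0$, and $h-q$ is constant near $0$.
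\end{proof}

To lower $f$, we use a dual construction. When $U=\R^n$, it amounts to composing the Legendre transform of $f$ with a convex function. It preserves the class $C^k$ because the \emph{gradient} of the new function is the gradient of $f$ composed with a $C^{k-1}$ change of variables.

\begin{prop}\label{prop:down}
Let $f\in C^k(U)$ and $x\in U\setminus R(f)$. There is a locally convex $h\in C^k(U)$ such that $h\le f$, the difference $h-f$ has compact support in $U$, and $h(x)<f(x)$.
\end{prop}

\begin{proof}
Normalize $f$ at $x$. For $y\in U_0$ let
$$
b(y)=\sup_{0<t<1}\frac{f(y)-f(ty)}{1-t}-f(y).
$$
The supremum is the left derivative of $t\mapsto f(ty)$ at $t=1$. The function $b$ is lower semicontinuous, nonnegative, and nondecreasing along half-lines from $0$. It vanishes at $y$ exactly when $f$ is affine on $[0,y]$. Since $0\notin R(f)$, Lemma~\ref{lem:star} applies to $A=\{b>0\}$. Fix $0<\delta<\min_Cb$. Then
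$$
K=\{y\in U_0\colon b(y)\le\delta\}
$$
is a closed subset of $\widehat C$, hence compact.

Choose $\sigma\in C^\infty(\R)$ which increases strictly from $1/2$ to $1$ on $[0,\delta]$ and equals $1$ on $[\delta,\infty)$. Define $\psi\colon[1/2,1]\to\R$ by $\psi(1)=0$ and $\psi'=(\sigma|_{[0,\delta]})^{-1}$. This function is convex, with $0\le\psi'\le\delta$ and $\psi(1/2)<0$. For $y\in U_0$ put
$$
\Psi(y,s)=s\,f(y/s)+\psi(s),\qquad
h(y)=\inf\{\Psi(y,s)\colon \tfrac12\le s\le1,\ y/s\in U_0\}.
$$
Clearly $h\le f$ and $h(0)=\psi(1/2)<f(0)$. The function $\Psi(y,\cdot)$ is convex, and its right derivative is
\begin{equation}\label{derivative}
\psi'(s)-b(y/s),
\end{equation}
which is negative when $y/s\notin K$. Consequently,
\begin{equation}\label{localmin}
h(y)=\min_{s_0\le s\le1}\Psi(y,s)\quad\text{if $y/s_0\in U_0$ and either $s_0=\tfrac12$ or $y/s_0\notin K$.}
\end{equation}
Taking $s_0=1$ we see that $h=f$ on $U_0\setminus K$. We extend $h$ to $U$ by setting $h=f$ outside $K$.

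\emph{Local convexity.} Let $y_0\in U_0$. Since $K$ is a compact subset of $U_0$, some $s_0\in[1/2,1]$ satisfies the condition in \eqref{localmin} for $y_0$, and then for all $y$ in a small ball $B$ around $y_0$. We may take $B$ so small that $B/s_0$ lies in a convex neighborhood of $[0,y_0/s_0]$ contained in $U$. On this neighborhood $f$ is convex, so its perspective $sf(y/s)$ is jointly convex on $B\times[s_0,1]$. Thus $\Psi$ is convex there, and its partial minimum $h$ is convex on $B$. This finishes the case $k=0$.

\emph{Smoothness.} Let $k\ge1$. Now $b(z)=Df(z)z-f(z)$ is of class $C^{k-1}$, and so is
$$
\Phi(z)=\sigma(b(z))\,z,\qquad z\in U_0.
$$
On each ray of $U$ from $0$ the map $\Phi$ is continuous, strictly increasing, and equal to the identity outside $K$. Hence it is a bijection of $U_0$. Let $y=\Phi(z)$ and $s=\sigma(b(z))$, so that $z=y/s$. If $b(z)\le\delta$, the derivative \eqref{derivative} vanishes at $s$. Otherwise $s=1$ and the derivative is negative. In both cases $s$ minimizes $\Psi(y,\cdot)$. So the locally convex function $h$ is touched from above at $y$ by the $C^1$ function $\Psi(\cdot,s)$. It follows that $h$ is differentiable at $y$, with
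\begin{equation}\label{gradient}
Dh(\Phi(z))=Df(z).
\end{equation}
A differentiable convex function is $C^1$, which settles $k=1$.

For $k\ge2$ we have $D\Phi(z)v=sv+\sigma'(b(z))\,D^2f(z)(z,v)\,z$, and therefore
$$
\det D\Phi(z)=s^{n-1}\big(s+\sigma'(b(z))\,D^2f(z)(z,z)\big)>0 .
$$
Thus $\Phi$ is a $C^{k-1}$ diffeomorphism. By \eqref{gradient}, $Dh=Df\circ\Phi^{-1}$ is of class $C^{k-1}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:functions} and of Corollaries \ref{cor:functions}, \ref{cor:C1} and \ref{cor:uniform}}\label{S3}

We use three classical facts, in which $O\subseteq\R^n$ is open and $\eps$ is a tolerance on $O$.
\begin{enumerate}[(A)]
\item Every $h\in C^k(O)$ is $(k,\eps)$-close to a real-analytic function \cite[Lemma 6]{Whitney}.
\item Every strongly convex $h\colon O\to\R$ is $(0,\eps)$-close to a $C^\infty$ strongly convex function \cite{GW}. (Greene and Wu call these functions strictly convex.)
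\item If differentiable convex functions on an open ball converge pointwise to a differentiable function, then their gradients converge uniformly on compact subsets \cite[Theorem 25.7]{Rockafellar}.
\end{enumerate}

\begin{lem}\label{lem:smooth}
Every strongly convex $h\in C^k(O)$ is $(k,\eps)$-close to a real-analytic strongly convex function.
\end{lem}

\begin{proof}
For $k\ge2$, apply (A) with a tolerance smaller than $\eps$, than $1/2$, and than the least eigenvalue of $D^2h$. For $k=0$, apply (B) and then the case $k=2$.

For $k=1$, cover $O$ by closed balls $B_i$ whose doubles $2B_i$ form a locally finite family in $O$. By (C) there is $\delta_i>0$ such that every differentiable convex $g$ with $|g-h|<\delta_i$ on $2B_i$ is $(1,\eps)$-close to $h$ on $B_i$. Now use the case $k=0$ with a tolerance less than $\delta_i$ on each $2B_i$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $O\subseteq U$ be open sets and $d=\dist(\cdot,U\setminus O)$. Let $h\in C^k(U)$ and $g\in C^k(O)$ be locally convex and $(k,d^3)$-close on $O$. Extend $g$ by setting $g=h$ on $U\setminus O$. Then $g\in C^k(U)$ is locally convex, and $D^jg=D^jh$ on $U\setminus O$ for all $j\le k$.
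\end{lem}

\begin{proof}
We may assume $O\ne U$. For each $j\le k$, the extension by zero of $D^j(g-h)|_O$ is $O(d^3)$ near $U\setminus O$. So it is continuous, and it is differentiable with zero derivative at the points of $U\setminus O$. The claims about derivatives follow by induction on $j$.

Suppose that $\varphi(t)=g(x+tv)$, with $|v|=1$, is not convex on some segment contained in $U$. For a suitable affine function $\ell$ and a small $\tau>0$, the function $\varphi(t)-\ell(t)+\tau t^2$ then has an interior maximum, say at $t_0$. Hence, for small $s$,
$$
\varphi(t_0+s)+\varphi(t_0-s)-2\varphi(t_0)\le-2\tau s^2 .
$$
However, the left-hand side is nonnegative for small $s$ if $x+t_0v\in O$, and it is at least $-2|s|^3$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Parts (c) and (d) are Lemmas~\ref{lem:rigid} and~\ref{lem:lines}. We may assume $\eps\le\omega_U$.

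(a) Put $O=U\setminus E(f)$. For $x\in O$, take $h_x$ from Proposition~\ref{prop:up}, and an open ball $N_x\ni x$ on which $h_x$ is strongly convex and greater than $f$. For small $t>0$, part (c) applies to $(1-t)f+th_x$. Thus $h_x=f$ on $E(f)$. In particular $N_x\subset O$, so $E(f)$ is closed in $U$. If $O$ is empty we take $g=f$. Otherwise, choose $x_1,x_2,\dots$ with $O=\bigcup_jN_{x_j}$.

Since $h_{x_j}-f$ has compact support, there is $t_j\in(0,2^{-j})$ such that $t_j(h_{x_j}-f)$ is $(k,2^{-j-1}\eps)$-close to zero. Define
\begin{equation}\label{series}
h=f+\sum_{j=1}^\infty t_j(h_{x_j}-f)=\Big(1-\sum_{j=1}^\infty t_j\Big)f+\sum_{j=1}^\infty t_jh_{x_j}.
\end{equation}
The first series converges locally uniformly together with each derivative of order at most $k$, and $h$ is $(k,\eps/2)$-close to $f$. The second expression shows that $h$ is locally convex, and strongly convex on every $N_{x_j}$. Also, $h>f$ on $O$ and $h=f$ on $E(f)$.

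Apply Lemma~\ref{lem:smooth} to $h|_O$ with the tolerance
$$
\min\{\eps/2,\ h-f,\ \dist(\cdot,E(f))^3\},
$$
and extend the resulting function to $U$ by Lemma~\ref{lem:glue}. The extension has all the properties listed in (a).

(b) Put $O=U\setminus R(f)$, and for $x\in O$ take $h_x$ from Proposition~\ref{prop:down}. Part (c), applied to $(1-t)f+th_x$, gives $h_x\ge f$ on $R(f)$, so $h_x=f$ there. As $h_x<f$ near $x$, the set $R(f)$ is closed in $U$. The series \eqref{series} now yields a locally convex $h$ which is $(k,\eps/2)$-close to $f$, with $h<f$ on $O$ and $h=f$ on $R(f)$.

The restriction $h|_O$ has no lines. Indeed, on such a line $f-h$ would be convex and positive. Each end of the line is a point of $R(f)$, a point of $\partial U$, or at infinity. Since $f-h\le\omega_U$, the function $f-h$ would tend to zero at both ends, which is impossible. By (d), $E(h|_O)$ is empty. So we may apply (a) to $h|_O$ with the tolerance
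$$
\min\{\eps/2,\ f-h,\ \dist(\cdot,R(f))^3\}.
$$
We obtain a real-analytic strongly convex $g$ with $h<g<f$ on $O$, and we extend it to $U$ by Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:functions}]
Parts (a) and (d) of Theorem~\ref{thm:functions} give $(1)\implies(3)$, and (3) obviously implies (2). By part (c), a locally convex $g$ with $|g-f|\le\omega_U$ is affine on each line of $f$, so $(2)\implies(1)$. The last assertion follows from parts (b) and (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1}]
Assume that $f$ is differentiable at the points of $E(f)$, and put $O=U\setminus E(f)$. Take $g$ from Theorem~\ref{thm:functions}(a), with $k=0$ and $\eps=\omega_U$. On a line of $f|_O$, the difference $g-f$ would be convex and positive and would tend to zero at both ends. So $f|_O$ has no lines. Given a tolerance $\eps$, approximate $f|_O$ within $\min\{\eps,\dist(\cdot,E(f))^3\}$ by Corollary~\ref{cor:functions}, and extend by Lemma~\ref{lem:glue}. The result is convex and differentiable everywhere, hence $C^1$.

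For the converse it is enough to show that $\partial f(x)\subset\partial g(x)$ whenever $x\in E(f)$ and $g$ is convex with $|g-f|\le\omega_U$. Normalize $f$ at $x$ by means of a given subgradient, subtracting the same affine function from $g$. Then $g\ge-\omega_U$. By Lemma~\ref{lem:rigid}, $f=g=0$ on a ray with origin $0$ and some direction $v$. Let $w\in U$. If the ray ends at $z\in\partial U$, then convexity gives
$$
s\,g(w)\ge g(sw+(1-s)z)\ge-s^2|w-z|^2,\qquad0<s<1.
$$
If the ray is infinite, then $g(w)\ge g(w+tv)\ge-\omega_U(w+tv)$ for all $t>0$. Letting $s\to0$ or $t\to\infty$ we get $g(w)\ge0$. Thus $0\in\partial g(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Suppose that $U$ contains an entire straight line, with direction $v$, on which $f$ is affine. Then $U+\R v=U$, and up to a linear term $f$ factors through the orthogonal projection onto $v^\perp$. By induction on $n$, we may therefore assume that there is no such line.

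Among the linear functions that are bounded below on $U$, choose a maximal linearly independent family $\lambda_1,\dots,\lambda_r$. Their common kernel consists of vectors $v$ with $U+\R v=U$. The convex function $\varphi=\sum_ie^{-\lambda_i}$ and each of its derivatives are bounded on $U$. For $\tau>0$, both $f$ and $\varphi$ would be affine on any line of $f+\tau\varphi$. Its direction would then lie in the common kernel, so it would be an entire straight line. Hence $f+\tau\varphi$ has no lines. Take $\tau$ small and apply Corollary~\ref{cor:functions} to this function.
\end{proof}

\section{Proofs of Theorems \ref{thm:outer}, \ref{thm:inner} and \ref{thm:contact}}\label{S4}

Let $S\subset\partial V$ be relatively open and of class $C^k$. Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,1/2]$, $\theta''>0$ on $(1/2,\infty)$, and $\theta(1)=1$. Put
$$
\Gamma=\{tx\colon t>0,\ x\in S\},\qquad U=\Gamma\cup\{\mu<1/2\},\qquad F=\theta\circ\mu,\qquad f=F|_U .
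$$
The sets $\Gamma$ and $U$ are open, $U\cap\partial V=S$, the function $F$ is convex on $\R^n$, and $f\in C^k(U)$. If $S=\partial V$, then $U=\R^n$.

Since $\theta$ is increasing and strictly convex near $1$, the function $F$ is affine on a segment starting at a point of $\partial V$ only if the segment lies in $\partial V$. So the rays of $f$ with origin in $S$ are precisely the rays of $S$, and
\begin{equation}\label{sets}
S\cap R(f)=R(S),\qquad S\cap E(f)=E(S).
\end{equation}

\begin{lem}\label{lem:level}
For every tolerance $\eps$ on $S$ there is a tolerance $\eta\le1/2$ on $U$ with the following property. If $G\colon\R^n\to\R$ is convex, $|G-F|\le1/2$, and $G$ is $(k,\eta)$-close to $F$ on $U$, then $W=\{G\le1\}$ is $(k,\eps)$-close to $V$ along $S$, and $\partial W=\{G=1\}$.
\end{lem}

\begin{proof}
By convexity, $\theta(2/3)\le1/3$ and $\theta(2)\ge3$. So $\frac23V\subset W\subset2V$. Since $G(0)\le1/2$, we have $\partial W=\{G=1\}$, and for $x\in\Gamma$ the number $\mu_W(x)$ is the only $s>0$ with $G(x/s)=1$. If $k\ge1$, then $DG(y)y\ge G(y)-G(0)\ge1/2$ for $y\in U\cap\partial W$. By the implicit function theorem, $\mu_W\in C^k(\Gamma)$.

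Let $K\subset S$ be compact, put $K^*=\{tx\colon x\in K,\ 2/3\le t\le2\}$, and let $j\le k$ be an integer. For $x\in K$ we have
$$
|\theta(1/\mu_W(x))-1|\le\max_{K^*}|G-F|.
$$
Implicit differentiation expresses $D^j\mu_W(x)$ as a fixed continuous function of $x$, of $\mu_W(x)$, and of the derivatives of $G$ up to order $j$ at $x/\mu_W(x)$. The same formula gives $D^j\mu(x)$ in terms of $F$. Consequently, if $G\to F$ uniformly on $K^*$ with derivatives up to order $j$, then $\mu_W\to\mu$ uniformly on $K$ with derivatives up to order $j$.

Now cover $S$ by a locally finite family of compact sets $K$. The corresponding sets $K^*$ form a locally finite family in $U$, and it suffices to take $\eta$ small enough on each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
(a) Apply Theorem~\ref{thm:functions}(a) to $f$ with the tolerance $\min\{\eta,\dist(\cdot,\R^n\setminus U)^3\}$, and extend the resulting function by $F$ outside $U$. By Lemma~\ref{lem:glue}, used with $k=0$, the extension $G\ge F$ is convex on $\R^n$. By Lemma~\ref{lem:level}, the set $W_I=\{G\le1\}\subset V$ is $(k,\eps)$-close to $V$ along $S$. In view of \eqref{sets},
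$$
\partial W_I\cap\partial V=\{x\in\partial V\colon G(x)=F(x)\}=(\partial V\setminus S)\cup E(S).
$$
At a point of $\partial W_I\setminus\partial V$ we have $G=1\ne F$. Near such a point $G$ is real-analytic and strongly convex, and $DG\ne0$. This gives the assertion about $\partial W_I\setminus\partial V$. The set $W_O$ is obtained in the same way from Theorem~\ref{thm:functions}(b).

(b) The rays of $S$ are rays of $\mu|_\Gamma$ with slope zero. Take $\eps_0=\omega_\Gamma|_S$ and apply Lemma~\ref{lem:rigid} to $\mu$ and $\mu_W$ on $\Gamma$. We get $\mu_W\ge1$ on $R(S)$ and $\mu_W=1$ on $E(S)$.

(c) A line of $S$ lies in $E(S)$. Conversely, $E(S)\subset E(\mu^2|_\Gamma)$. So if $E(S)\ne\varnothing$, Lemma~\ref{lem:lines} provides a line of $\Gamma$ on which $\mu^2$ is affine. On this line $\mu$ must be constant, and a dilate of it is a line of $S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:outer} and \ref{thm:inner}]
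In both theorems $(3)\implies(2)$ is clear, and $(2)\implies(1)$ follows from Theorem~\ref{thm:contact}(b).

Assume (1), in either theorem. Then $S$ has no lines, and neither does $F$. Indeed, $F\ge0$ would be constant on a line with direction $v$, so $\mu$ would be bounded on it. This would give $\mu(\pm v)=0$ and hence $S+\R v=S$.

For Theorem~\ref{thm:inner}, Corollary~\ref{cor:functions} provides a real-analytic strongly convex $G>F$ which is $(k,\eta)$-close to $F$. By Lemma~\ref{lem:level}, the set $W=\{G\le1\}\subset\inter V$ is as required.

For Theorem~\ref{thm:outer}, we have $R(F)\cap S=\varnothing$ by \eqref{sets}. So Theorem~\ref{thm:functions}(b) provides a convex $H\le F$ which is $(k,\eta/2)$-close to $F$ and less than $1$ on $S$. It has no lines, because on such a line $F-H$ would be convex and bounded, hence constant. Apply Corollary~\ref{cor:functions} to $H$, with a tolerance that is at most $\eta/2$ everywhere and at most $1-H$ on the closed set $S$. We obtain a real-analytic strongly convex $G$, $(k,\eta)$-close to $F$, with $G<1$ on $S$. Also $G\le1/2$ on $\{\mu=0\}$, and every other point of $V$ lies on a segment $[0,x]$ with $x\in S$. Thus $G<1$ on $V$, and $W=\{G\le1\}$ is as required.
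\end{proof}

\section{Proof of Theorem \ref{thm:hadamard}}\label{S5}

We will arrange that the geodesic segments contained in $S$ form an infinite branching pattern without rays. To prescribe the second fundamental form of $S$ we change the metric conformally near a totally geodesic hypersurface. Ghomi \cite[Section 6.2]{GhomiRiem} uses this device for a different purpose.

Write the metric of hyperbolic $n$-space as $g_0=dt^2+\cosh^2t\,g_S$, where $S=\{t=0\}$ is a totally geodesic hyperplane. Fix a point $o$ in a totally geodesic two-dimensional plane $\Pi\subset S$, and let $B_r$ be the closed ball of radius $r$ around $o$.

We define finite families $\mathcal I_0,\mathcal I_1,\dots$ of compact geodesic segments in $\Pi$. Each segment of $\mathcal I_m$ has three marked points outside $B_{m+1}$: its two endpoints and one interior point. Let $\mathcal I_0$ consist of one such segment. To obtain $\mathcal I_{m+1}$, draw for every marked point $p$ of every segment of $\mathcal I_m$ a new segment having $p$ in its interior. We choose it not collinear with any earlier segment, so nearly perpendicular to $[o,p]$ that it misses $B_{m+1}$, and so long that its endpoints lie outside $B_{m+2}$. Then we mark its endpoints and an interior point outside $B_{m+2}$.

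The resulting family is locally finite, so its union $Z$ is closed. Every point of $Z$ is interior to one of the segments. No geodesic ray lies in $Z$, since a ray is collinear with at most one segment and meets each of the others in at most one point.

Choose a smooth $\psi\ge0$ on $S$ whose zero set is $Z$, with $\psi$, $\nabla\psi$ and $\nabla^2\psi$ uniformly small. Put
$$
u(p,t)=\psi(p)\tanh t,\qquad g=e^{2u}g_0,\qquad V=\{t\le0\}.
$$
The function $u$ and its first two covariant derivatives are uniformly small. So $g$ is complete, and its sectional curvatures lie in $[-1-\delta,-1+\delta]$. From now on distances and convexity refer to $g$. All principal curvatures of the hypersurface $\{t=c\}$ are equal to
$$
e^{-u}\big(\tanh c+\psi/\cosh^2c\big).
$$
For $c>0$ this is positive, so $t$ cannot have a positive local maximum along a nonconstant geodesic. Hence $V$ is convex. On $S$ the induced metric is still $g_S$, and the second fundamental form is $\psi g_S$. Therefore the geodesics of $g$ lying in $S$ are exactly the geodesics of $g_S$ lying in $Z$. This proves (a).

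Next, choose $I_m\in\mathcal I_m$ so that $I_{m+1}$ is the segment drawn through the marked interior point $p_m$ of $I_m$. Let $z$ be an endpoint of $I_{m+1}$ with $p_{m+1}\in[p_m,z)$. For a suitable $s\in(0,1]$, the diffeomorphism $y\mapsto\exp_z(s\exp_z^{-1}y)$ sends $p_m$ to $p_{m+1}$. It maps every convex set containing $z$ into itself. So there is $c_m\in(0,1)$ such that, for all convex $W\supset V$ and all $r\le1$,
\begin{equation}\label{harnack}
B(p_m,r)\subset W\implies B(p_{m+1},c_mr)\subset W.
\end{equation}
For $m\ge1$ pick $y_m\notin V$ with $\dist(y_m,p_m)<c_0\cdots c_{m-1}/m$. These points form a closed set disjoint from $S$. Define
$$
O=\{(p,t)\colon|t|<e^{-\dist(o,p)}\}\setminus\{y_1,y_2,\dots\}.
$$

If $W$ is convex and $V\subset\inter W$, then $B(p_0,r)\subset W$ for some $r\in(0,1]$. By \eqref{harnack}, $y_m\in W$ for all $m\ge1/r$. Hence $W\not\subset V\cup O$, which proves (c).

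Finally, suppose that $W$ is closed and convex, with $V\setminus O\subset W\subset\inter V$. The function $\rho=\dist(\cdot,W)$ is convex, because the curvature is negative. It is positive on $S$ and tends to zero at infinity along $S$. So $\rho|_Z$ attains its maximum on a nonempty compact set. A maximum point is interior to a segment of some $\mathcal I_m$, and by convexity $\rho$ is constant on that segment. Its endpoints are then maximum points interior to segments of $\mathcal I_{m+1}$, and so on. Thus the set of maximum points is unbounded. This contradiction proves (b). \qed

\medskip

We close with a question that our results leave open. When $f$ has lines, Corollary~\ref{cor:C1} decides whether it is a $C^0$-fine limit of $C^1$ convex functions. We do not have a corresponding criterion for approximants of class $C^m$ with $m\ge2$. Theorem~\ref{thm:functions} removes every singularity outside $E(f)$, so the remaining difficulty lies at the points of that set.

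\begin{thebibliography}{99}

\bibitem{Azagra} D. Azagra, \emph{Global and fine approximation of convex functions}, Proc. Lond. Math. Soc. \textbf{107} (2013), 799--824.

\bibitem{AS} D. Azagra and D. Stolyarov, \emph{Inner and outer smooth approximation of convex hypersurfaces. When is it possible?}, Nonlinear Anal. \textbf{230} (2023), 113225. Statements are numbered as in arXiv:2204.07498.

\bibitem{Dobronravov} E. Dobronravov, \emph{Structure of minimal locally concave functions}, arXiv:2608.08783.

\bibitem{GhomiPolytopes} M. Ghomi, \emph{Optimal smoothing for convex polytopes}, Bull. London Math. Soc. \textbf{36} (2004), 483--492.

\bibitem{GhomiRiem} M. Ghomi, \emph{Convexity of hypersurfaces in Riemannian manifolds}, arXiv:2612.11645.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

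\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SZ} D. Stolyarov and P. Zatitskiy, \emph{On locally concave functions on simplest non-convex domains}, arXiv:2204.12719.

\bibitem{Whitney} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
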